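\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\df}[1]{\langle #1\rangle}
\renewcommand{\d}{\,\mathrm d}
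\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}
\allowdisplaybreaks
\title[A nonlocal F. and M. Riesz theorem]{A nonlocal F. and M. Riesz theorem:
boundary regularity and Hopf lemma on sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nondegenerate symmetric $2s$-stable operators which have a bounded
spectral density or order $2s>1$. On every bounded open set of finite perimeter,
solutions to the Dirichlet problem have a finite fractional normal derivative at
almost every point of the reduced boundary. If $s\le 1/2$, then the Hopf lemma
holds at almost every such point, in all dimensions and with no further hypothesis
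on the set. This is false for every $s>1/2$, where a Wiener-type test is necessary
and sufficient. In arbitrary open sets we obtain two such tests, one involving
capacity and the other torsional rigidity.
\end{abstract}

\maketitle

\section{Introduction}

A positive harmonic function which vanishes on a $C^{1,\mathrm{dini}}$ boundary has
a finite and positive normal derivative at every boundary point. On rougher
boundaries both properties may fail at individual points, and one asks whether they
survive almost everywhere. By the theorem of F. and M. Riesz \cite{RR} they do in
planar Jordan domains of finite length. Finite surface measure alone is not enough.
Ziemer \cite{Zie} found a topological ball in $\R^3$ whose boundary has finite area
and contains a set of positive area and zero harmonic measure. The positive results
in higher dimensions therefore assume some kind of access to the boundary.

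This article treats the same question for the problem
\begin{equation}\label{eq:main}
Lu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Omega^c .
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is bounded and open, $f\in L^\infty(\Omega)$,
$s\in(0,1)$, and
\[
Lu(x)=\pv\int_{\R^d}\big(u(x)-u(x+y)\big)\nu(\mathrm dy),\qquad
\nu(U)=\int_{S^{d-1}}\int_\R \1_U(r\theta)\frac{\mathrm dr}{|r|^{1+2s}}\,
\mu(\mathrm d\theta).
\]
The finite measure $\mu$ is nondegenerate, that is, it is not concentrated on a
hyperplane. We use the pointwise upper bound
\begin{equation}\label{pUB}\tag{pUB}
\nu(\mathrm dy)\le\Lambda|y|^{-d-2s}\d y,
\end{equation}
and \emph{we assume throughout that \eqref{pUB} holds or $s>1/2$}. For exactly this
class, Grube \cite{Gru} proved $u\in C^s(\R^d)$ under an exterior
$C^{1,\mathrm{dini}}$-condition and a Hopf lemma under an interior one. He asked
whether such conditions are necessary. We look for the conditions which are
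necessary and sufficient up to sets of surface measure zero.

For a point $z$ with a given unit normal $n$ we put $\pi_z(x)=((x-z)\cdot n)_+^s$.
We say that $u$ has the \emph{fractional normal derivative}
$\partial_n^su(z)=a\in\R$ if
\begin{equation}\label{eq:derivative}
\sup_{B_r(z)}|u|=O(r^s)\quad\text{and}\quad
\fint_{B_r(z)}|u-a\pi_z|=o(r^s)\qquad\text{as }r\to0 .
\end{equation}
An average is needed because $\Omega^c$ may accumulate at $z$ inside every cone.
If $\Omega$ contains a truncated cone around $n$, interior regularity turns
\eqref{eq:derivative} into $u/\pi_z\to a$ in every narrower cone.

With the Gagliardo seminorm $[\cdot]$ of $\dot H^s(\R^d)$, the capacity and the
torsional rigidity of a bounded measurable set $E$ are
\[
\Capa(E)=\inf\{[v]^2: v\ge1\text{ a.e. on }E\},\qquad
\Tor(E)=\sup\Big\{\Big(\int v\Big)^2: [v]\le1,\ v=0\text{ a.e. on }E^c\Big\}.
\]
Let $\Gamma^\pm_{\kappa,r}=\{x: r<|x-z|<2r,\ \pm(x-z)\cdot n>\kappa|x-z|\}$.
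Our two tests at $z$ read
\begin{align}
\int_0^1\frac{\Capa(\Gamma^+_{\kappa,r}\setminus\Omega)}{r^{d-2s}}
\frac{\mathrm dr}{r}&<\infty\quad\text{for all }\kappa\in(0,1),\tag{C}\label{C}\\
\int_0^1\frac{\Tor(\Gamma^-_{\kappa,r}\cap\Omega)}{r^{d+2s}}
\frac{\mathrm dr}{r}&<\infty\quad\text{for all }\kappa\in(0,1).\tag{T}\label{T}
\end{align}
By a \emph{positive solution} we mean a weak solution to \eqref{eq:main} with
$f\ge0$ and $u>0$ in $\Omega$. The solution with $f=1$ is an example.
The following two theorems are the main results.

\begin{theorem}[Sets of finite perimeter]\label{th:perimeter}
Let $\Omega$ be a bounded open set of finite perimeter, with reduced boundary
$\partial^*\Omega$ and inner normal $n$. The following holds at $\cH^{d-1}$-almost
every $z\in\partial^*\Omega$.
\begin{itemize}
\item[(i)] For every $f\in L^\infty(\Omega)$, the weak solution to \eqref{eq:main}
has a fractional normal derivative at $z$.
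\item[(ii)] If $s\le1/2$, then $\partial^s_nu(z)>0$ for every positive solution.
\item[(iii)] If $s>1/2$ and $u$ is a positive solution, then $\partial^s_nu(z)>0$
if and only if \eqref{C} holds.
\end{itemize}
Moreover, for every $s>1/2$ there is a bounded domain with
$\cH^{d-1}(\partial\Omega)<\infty$ such that $\partial_n^su=0$, for all $f$, on a
subset of $\partial^*\Omega$ of positive measure.
\end{theorem}

Parts (i) and (ii) form an F. and M. Riesz theorem in every dimension. It assumes
no connectivity, no corkscrew or density condition, and no Ahlfors regularity.
The analogue of (ii) for the Laplacian is false, and we see that the transition
takes place precisely at order one.

\begin{theorem}[Arbitrary open sets]\label{th:general}
Let $\Omega$ be any bounded open set and let $\Sigma$ be a $C^1$ hypersurface with
a continuous unit normal $n$. The following holds at $\cH^{d-1}$-almost every
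$z\in\Sigma$.
\begin{itemize}
\item[(i)] Assume \eqref{C}. If $u\ge0$ in $\R^d$, and if $u>0$ and $Lu\ge0$ in
$\Omega\cap B_\rho(z)$ for some $\rho>0$, then there is $c>0$ with
$\fint_{B_r(z)}(c\pi_z-u)_+=o(r^s)$.
\item[(ii)] Assume \eqref{pUB} and \eqref{T}. Then every solution to
\eqref{eq:main} has a fractional normal derivative at $z$. For a positive solution
it is positive if and only if \eqref{C} holds.
\item[(iii)] Assume \eqref{pUB} and \eqref{C}. If \eqref{T} fails, then
$r^{-s}\fint_{B_r(z)}u\to\infty$ for every $u$ as in \textup{(i)}.
\end{itemize}
\end{theorem}

Taking countable unions, one may replace $\Sigma$ by any rectifiable subset of
$\partial\Omega$. Under \eqref{pUB}, as soon as one of the two tests holds, the
other one is almost everywhere necessary and sufficient for the decay rate $r^s$.
Neither test depends on $\mu$.

\begin{corollary}\label{cor}
Let $\Omega$ be bounded and open with $\cH^{d-1}(\partial\Omega)<\infty$ and
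$\cH^{d-1}(\partial\Omega\cap B_r(x))\ge cr^{d-1}$ for $x\in\partial\Omega$,
$r\le 1$. Then $u/\dist(\cdot,\Omega^c)^s$ has a finite non-tangential limit at
almost every point of $\partial^*\Omega$ for every solution $u$. The limit is
positive for positive solutions. This covers Lipschitz domains and planar Jordan
domains of finite length.
\end{corollary}

\begin{remark}
We leave two cases open: operators without \eqref{pUB} when $s\le1/2$, and points
at which both \eqref{C} and \eqref{T} fail. Theorem~\ref{th:perimeter} is not
affected by the second one. Our statements hold almost everywhere, so they do not
contain the uniform estimates of \cite{Gru}, and we do not track constants as
$s\to1$.
\end{remark}

\subsection{Related literature}

The $C^s$-regularity in smooth domains is due to Ros-Oton and Serra, see
\cite{RS14} for the fractional Laplacian and \cite{RS16} for stable operators.
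The theory in $C^{1,\alpha}$-domains is presented in \cite{FR}. Dini-type domains
are treated in \cite{Gru} and, for Lévy measures which need not be homogeneous, by
Grube and Ros-Oton \cite{GR}.

The closest work below the Dini class is by Colombo, Fernández-Real and Ros-Oton
\cite{CFR}. For Lipschitz domains and kernels comparable to $|y|^{-d-2s}$, they
derive from the Pohozaev identity \cite{RSp} a reverse Hölder inequality for the
exterior Poisson kernel. They also bound $u/\dist(\cdot,\Omega^c)^s$ in $L^2$ on
parallel surfaces. To our knowledge, no Hopf lemma at almost every point was
available on sets of finite perimeter, even for the fractional Laplacian.

The potential theory of stable processes compares solutions with each other rather
than with a power of the distance. See \cite{BKK} for the boundary Harnack principle
and the Martin boundary in arbitrary open sets, where expected exit times play a
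role similar to that of $\Tor$ here. See \cite{Kim} for a relative Fatou theorem
and \cite{KSV} for Wiener-type tests for minimal thinness. Condition \eqref{C} is
the non-tangential part of such a test.

For harmonic measure we refer to \cite{Dah,BJ,AHM,ABHM}. The use of sawtooth
domains in Section~\ref{sec:boundary} is classical in that theory, and our
counterexample is in the spirit of those in \cite{Zie,ABHM}.

\subsection{The main obstructions}

A barrier built from a regularized distance makes an error at each dyadic scale
which is comparable to the flatness of the boundary at that scale. The Dini
condition makes these errors summable. At a typical point of a $C^1$ graph they are
only square summable, so a cancellation is needed. For the Laplacian it comes from
the fact that the normal derivative is the density of harmonic measure. The
harmonic measure of $L$ lives in $\Omega^c$ and does not serve this purpose.

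Instead, we write the level sets of a solution above a flat graph $\phi$ as graphs.
In these hodograph variables the equation is monotone. Its conormal derivative is a
measure $\omega$, which plays the role of the boundary term $(\partial_n^su)^2$ in
the Pohozaev identity. (A related layer cake formula for $L$ appears in \cite{DSV}.)
Monotonicity shows that $\phi\mapsto\omega$ is Lipschitz from a weighted
$H^{1/2}$-space to its dual. We apply this to translates of $\phi$ and bound the
entropy of $\omega$ by a Carleson norm, in the spirit of \cite{FKP}.

The second obstruction is that $\Omega$ differs from an epigraph on both sides, at
all scales, while the Harnack inequality may fail for $L$. We estimate the effect
of both perturbations in $L^1(\omega)$ by duality.

\subsection*{Outlook}
Section~\ref{sec:prelim} collects notation and interior estimates.
Section~\ref{sec:flat} treats solutions above flat Lipschitz graphs. The measure
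$\omega$ is studied in Section~\ref{sec:measure}. The main results are proved in
Section~\ref{sec:boundary}.

\section{Preliminaries}\label{sec:prelim}

We write $x=(x',x_d)$, and $\Delta_r(x')$ for balls in $\R^{d-1}$. Suprema and
infima of functions are essential ones. Constants in $\lesssim$ and $\asymp$ may
depend on $d$ and $L$. By nondegeneracy there is $c_0>0$ such that for all unit
vectors $e$ and all $R>0$
\begin{equation}\label{eq:nondeg}
\nu\big(\{R<|y|<2R,\ y\cdot e\ge c_0|y|\}\big)\ge c_0R^{-2s}.
\end{equation}
Let $\delta_yv(x)=v(x+y)-v(x)$ and
$\cE(v,\varphi)=\frac12\iint\delta_yv\,\delta_y\varphi\,\nu(\mathrm dy)\d x$.
Then $\cE(v):=\cE(v,v)\asymp[v]^2$. Let $\dot H^s_A$ be the space of functions in
$\dot H^s(\R^d)$ which vanish a.e.\ on $A^c$. The Green operator is defined by
$G_Ag\in\dot H^s_A$ and $\cE(G_Ag,\varphi)=\int g\varphi$ for all
$\varphi\in\dot H_A^s$. As in \cite{Gru}, the weak solution to \eqref{eq:main} is
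$G_\Omega f$.

All sub- and supersolutions, including those in Theorem~\ref{th:general}, belong to
\[
\cX=\{v\in H^s_{\rm loc}(\R^d): |v|\le C(1+|x|)^\beta
\text{ for some $C$ and some }\beta<2s\}.
\]
We write $Lv\le g$ in $A$ if $\cE(v,\varphi)\le\int g\varphi$ for all compactly
supported $0\le\varphi\in\dot H^s_A$. The comparison principle holds on bounded
sets. For bounded, compactly supported $g\ge0$ we have
$G_{A\cap B_R}g\uparrow G_Ag$, which extends comparison to Green potentials.
The heat kernel of $L$ at time $\tau$ is at most $C\tau^{-d/2s}$, whence
$G_A\1_{B_r}\lesssim r^{2s}$. Testing with $\varphi\min\{jv_+,1\}$, $j\to\infty$,
gives Kato's inequality: if $g\ge0$ and $A\subset O$, then
\begin{equation}\label{eq:kato}
Lv\le g\text{ in }A,\quad v\le0\text{ on }O\setminus A
\qquad\Longrightarrow\qquad Lv_+\le g\1_A\text{ in }O .
\end{equation}
For a cutoff function $\chi$ we have
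\begin{equation}\label{eq:cacc}
\cE(\chi v)=\cE(v,\chi^2v)
+\tfrac12\iint v(x)v(x+y)(\delta_y\chi)^2\,\nu(\mathrm dy)\d x .
\end{equation}
Thus pointwise limits of nonnegative subsolutions in $\R^d$ with a common growth
bound are again subsolutions in $\cX$.

We use the following known results.
\begin{itemize}
\item \emph{Interior regularity} \cite{RS16}, \cite[Theorem 2.4.3]{FR}. If
$|Lv|\le1$ in $B_2$ and $|v|\le(1+|x|)^\beta$ with $\beta<2s$, then
$\|v\|_{C^\alpha(B_1)}\le C(\alpha,\beta)$ for every $\alpha<2s$.
\item \emph{Weak Harnack inequality} \cite{KS}, applicable to $L$ by \cite{DK}.
If $v\ge0$ in $\R^d$ and $Lv\ge-F$ in $B_2$ for a constant $F\geq 0$, then
$\int_{B_{1/2}}v\lesssim\inf_{B_{1/2}}v+F$. By chaining, it holds on compact
subsets of domains.
\item \emph{Liouville theorems.} A continuous $v\in\cX$ with $Lv=0$ in
$\{x\cdot n>0\}$ and $v=0$ elsewhere is a multiple of $(x\cdot n)_+^s$, see
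\cite[Theorem 4.1]{RS16}. A nonnegative $s$-harmonic function on $(0,\infty)$ which
vanishes on $(-\infty,0)$ is a combination of $t_+^s$ and $t_+^{s-1}$, see
\cite{Sil}.
\end{itemize}

\begin{lemma}\label{lem:sup}
Let $0\le v\in\cX$ and let $F\ge0$ be a constant.
\begin{itemize}
\item[(i)] If $Lv\le F$ in $B_R$, then for every $K\ge1$
\[
\sup_{B_{R/2}}v\lesssim K^d\fint_{B_R}v
+K^{-2s}\Big(FR^{2s}+\sum_{j\ge0}4^{-sj}\sup_{B_{2^jR}}v\Big).
\]
\item[(ii)] Let $v$ be bounded, $Lv\le1$ in $\R^d$, $r\le1$ and $0<\beta<2s$. If
$\fint_{B_R}v\le N(R/r)^\beta$ for all $R\ge r$, then
$v\le C_\beta\big(N+r^\beta(1+\|v\|_\infty)\big)(1+|x|/r)^\beta$.
\item[(iii)] If \eqref{pUB} holds and $Lv\le0$ in $B_2$, then
$\sup_{B_1}v\lesssim\|v\|_*:=\int v\,(1+|x|)^{-d-2s}$.
\item[(iv)] If $Lv\ge-F$ in $B_2$, then
$\Capa(\{v\ge1\}\cap B_1)\lesssim\int_{B_2}v+F$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Mollify $v$ and apply Dynkin's formula to the stable process, stopped at time
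$\tau=(R/K)^{2s}$ or on leaving $B_{3R/4}$. The heat kernel is at most $C(K/R)^d$.
The probability of moving by more than $2^{j-2}R$ before time $\tau$ is at most
$C(2^jK)^{-2s}$. This gives (i).

(ii) Use (i) for radii up to $2$ and $v\le\|v\|_\infty$ for larger radii. For large
$K$ the finite number $\sup_{R\ge r}(r/R)^\beta\sup_{B_R}v$ can be absorbed.

(iii) For $x\in B_2$ put $R=(2-|x|)/6$ and let $\chi$ be a cutoff between
$B_{2R}(x)$ and $B_{3R}(x)$. Then $L(\chi v)\lesssim R^{-d-2s}\|v\|_*$ in $B_R(x)$.
By (i), $\sup_{B_{R/2}(x)}v\le C_KR^{-d}\|v\|_*+CK^{-2s}\sup_{B_{3R}(x)}v$.
Now absorb $\sup_{B_2}(2-|x|)^dv$.

(iv) Let $\bar v=\min\{v,1\}$ and let $\chi$ be a cutoff between $B_1$ and $B_2$.
By \eqref{eq:kato}, $L\bar v\ge-F$ in $B_2$. Testing with $\chi^2(1-\bar v)$ gives
$\cE(\bar v,\chi^2\bar v)\le\int\bar vL\chi^2+CF\lesssim\int_{B_2}v+F$.
By \eqref{eq:cacc}, $\cE(\chi\bar v)$ obeys the same bound.
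\end{proof}

\section{Solutions above flat Lipschitz graphs}\label{sec:flat}

We fix $0<\eps<\min\{s,1-s\}/10$, with $s-\eps>1/2$ if $s>1/2$. Let
$\phi:\R^{d-1}\to\R$ be bounded with Lipschitz constant at most
$\delta\le\delta_0$. The number $\delta_0=\delta_0(L)>0$ will be decreased finitely
many times. We put
\[
t(x)=x_d-\phi(x'),\qquad D=\{t>0\}.
\]

\begin{lemma}\label{lem:h}
There is a unique $h\in\cX$ with $Lh=0$ in $D$, $h=0$ on $D^c$ and
$(x_d-M)_+^s\le h\le(x_d+M)_+^s$ for some $M$. It decreases when $\phi$ increases.
With $h_z(r)=h(z+re_d)$ for $z\in\partial D$ and $r>0$, we have
\begin{gather}
h(x+y)\ge h(x)\quad\text{if }y_d\ge\delta|y'|,\label{eq:mono}\\
2^{s-\eps}\le h_z(2r)/h_z(r)\le2^{s+\eps},\label{eq:doubling}\\
|\nabla h|\asymp\partial_dh\asymp h/t\quad\text{a.e. in }D.\label{eq:grad}
\end{gather}
Moreover, $h(z+rx)/h_z(r)\to(x_d)_+^s$ locally uniformly as $\delta\to0$,
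uniformly in $\phi,z,r$.
\end{lemma}

\begin{proof}
\textit{Step 1. (Existence and comparison)} Let $M=\|\phi\|_\infty$. The solutions
in $D\cap B_R$ with exterior data $(x_d-M)_+^s$ increase with $R$ and stay below
$(x_d+M)^s_+$. Their limit $h$ lies in $\cX$ by \eqref{eq:cacc}. If $h_1,h_2$
belong to $\phi_1\ge\phi_2$ and $a>0$, then $(h_1-h_2-a)_+$ is a bounded
subsolution in $\R^d$ supported in a slab. It vanishes by Lemma~\ref{lem:sup}(i),
letting first $R\to\infty$ and then $K\to\infty$. This proves comparison and
uniqueness. Applied to translates it gives \eqref{eq:mono}.

\textit{Step 2. (Growth)} Test $Lh=0$ with a bump function of mass one on
$B_{r/8}(z+\frac r2e_d)$. By \eqref{eq:mono}, the local part of $L$, including the
jumps with $|y|\le r/8$, contributes at most $Cr^{-2s}h_z(r)$. If $x$ lies in this
ball and $y_d\ge c_0|y|$, then $h(x+y)\ge h_z(c_0|y|/2)$. Hence
\[
J(r):=\int_r^\infty h_z(R)R^{-1-2s}\d R\le Cr^{-2s}h_z(r)=-CrJ'(r).
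\]
Since also $h_z(R)R^{-2s}\le2sJ(R)$, we get $h_z(R)\lesssim(R/r)^\beta h_z(r)$ for
$R\ge r$, with $\beta=2s-1/C$.

Now let $\delta\to0$ along any sequence of $\phi,z,r$. By the growth bound and
interior regularity, a subsequence of $h(z+r\,\cdot)/h_z(r)$ converges locally
uniformly in $\{x_d\ne0\}$. The limit is locally bounded, $L$-harmonic in
$\{x_d>0\}$ and zero in $\{x_d<0\}$. By \eqref{eq:mono} it depends only on $x_d$.
So it equals $(x_d)_+^s$. By monotonicity the convergence is locally uniform in
$\R^d$. This yields \eqref{eq:doubling}.

\textit{Step 3. (Gradient)} By \eqref{eq:mono} it suffices to estimate
$\partial_dh$. For $\rho>0$, the function
\begin{equation}\label{eq:krho}
k_\rho=\big(h-h(\cdot-\rho e_d)\big)/\rho\ge0
\end{equation}
is $L$-harmonic in $\{t>\rho\}$. The upper bound follows from interior regularity
if $s>1/2$. Under \eqref{pUB} it follows from Lemma~\ref{lem:sup}(iii), since
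$\int_{B_R(z)}k_\rho\lesssim R^{d-1}h_z(R)$. The lower bound follows from the weak
Harnack inequality for $k_\rho$ and from $h_z(2r)-h_z(r)\gtrsim h_z(r)$.
\end{proof}

By \emph{normalizing at $(z,r)$} we mean replacing $h$ by $h(z+r\,\cdot)/h_z(r)$ and
$D$ by $(D-z)/r$. After normalizing, \eqref{eq:mono}--\eqref{eq:grad} give
\begin{equation}\label{eq:hbounds}
h(x)\lesssim(1+|x'|+t)^{2\eps}\,t^{s-\eps}\ \text{ in }D .
\end{equation}
For $x$ in a bounded part of $D$ and $|y|\le1$ they give
\begin{equation}\label{eq:hlocal}
h(x)\gtrsim t^{s+\eps},\qquad|\delta_yh(x)|\lesssim|y|(t+|y|)^{s-\eps-1}.
\end{equation}

The next lemma replaces the boundary Harnack principle. Its barriers imitate the
familiar ones from \cite{FR}, with $h$ in place of the $s$-th power of the distance.

\begin{lemma}\label{lem:bh}
There is $K_0\ge4$ with the following properties for all $z\in\partial D$, $r>0$
and $F\ge0$.
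\begin{itemize}
\item[(i)] If $v\ge0$ in $\R^d$ and $Lv\ge-F$ in $D\cap B_{K_0r}(z)$, then
\[
\fint_{B_r(z)}v\lesssim h_z(r)\inf_{D\cap B_r(z)}\frac vh+Fr^{2s}.
\]
\item[(ii)] If $Lv\le0$ in $D\cap B_{2r}(z)$, $v\le0$ on $B_{2r}(z)\setminus D$ and
$v\le h_z(r)(1+|x-z|/r)^{3s/2}$ in $\R^d$, then $v\lesssim h$ in $B_r(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize at $(z,r)$. Let $\Theta(\lambda)=\int_0^\lambda\min\{\sqrt a,1\}\d a$.
By \eqref{eq:nondeg}, the set of $y$ with $h(x+y)\ge2h(x)$ has $\nu$-measure at
least $ct^{-2s}$. Convexity of $\Theta$ and \eqref{eq:hlocal} give
\[
L\Theta(h)\le-ch^{3/2}t^{-2s}\le-ct^{-s/4}\quad\text{in }A:=B_2\cap\{0<t<\tau\}
\]
for small $\tau$. If $\chi$ is smooth and constant outside a ball, then
$L(\chi h)=hL\chi-\int\delta_y\chi\,\delta_yh\,\nu(\mathrm dy)$ is bounded in
$D\cap B_2$ by \eqref{eq:hlocal}.

(i) Take $\chi=1$ on $B_1$ and $\chi=-1$ off $B_2$, and put $\Phi=\chi h+\Theta(h)$.
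For small $\tau$ we have $L\Phi\le-1$ in $A$. Also $\Phi\le C$, $\Phi\le0$ off
$D\cap B_2$, and $\Phi\ge h$ in $B_1$. Let $m=\inf_{B_2\cap\{t\ge\tau\}}v$. If
$m\ge CF$, then $v\ge m\Phi/C$ by comparison. In any case
$m\lesssim\inf_{D\cap B_1}v/h+F$.

Next, choose a cutoff $\chi_1$ which is supported in $W=\{x_d>2\}\cap B_{3K_0/4}$
and equals one on $\{x_d>3\}\cap B_{K_0/2}$. We may assume $\delta_0K_0\le1$. For
large $K_0$, \eqref{eq:nondeg} gives $L\chi_1\le-c$ in $B_1$, while $L\chi_1\le0$
off $W$. Testing with $\chi_1$ and using the weak Harnack inequality, we find
$\int_{B_1}v\lesssim\int_Wv+F\lesssim m+F$.

(ii) Let $\chi_2\ge0$ be smooth, zero on $B_1$ and equal to $|x|^{3s/2}$ off $B_2$.
For small $\tau$, the function $2h-\Theta(h)+\chi_2$ is a supersolution in $A$.
A fixed multiple of it dominates $v$ off $A$, and hence everywhere.
\end{proof}

For $v\ge0$ with $Lv\ge0$ in $D$, and for $z\in\partial D$, we define
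\[
m(r)=\inf_{D\cap B_r(z)}v/h,\qquad\gamma_z(v)=\lim_{r\to0}m(r)\in[0,\infty].
\]
The map $z\mapsto\gamma_z(v)$ is lower semicontinuous.

\begin{lemma}\label{lem:trace}
Suppose $\gamma_z(v)<\infty$ and put $v_r=(v-m(2K_0r)h)_+$. There is a function
$E\ge0$ with $E(0+)=0$ and $\int_0^1E(r)\,\mathrm dr/r<\infty$ such that
\[
\fint_{B_r(z)}v_r\le h_z(r)E(r),\qquad
Lv_r\ge-r^{-2s}h_z(r)E(r)\ \text{ in }D\cap B_{K_0r}(z).
\]
In particular, $\fint_{B_r(z)}|v-\gamma_z(v)h|=o(h_z(r))$.
\end{lemma}

\begin{proof}
Let $E(r)=C\sum_{i\ge1}2^{-is/2}\big(m(r)-m(2^iK_0r)\big)$. The stated properties
of $E$ follow from dominated convergence and from
$\int_0^1(m(r)-m(Kr))\,\mathrm dr/r\le\gamma_z(v)\log K$. The negative part of
$v-m(2K_0r)h$ vanishes in $B_{2K_0r}(z)$, and it is at most $(m(r)-m(2^iK_0r))h$ in
$B_{2^iK_0r}(z)$. Together with \eqref{eq:doubling} this gives the bound on $Lv_r$.
Lemma~\ref{lem:bh}(i) then gives the bound on the average.
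\end{proof}

\section{A boundary measure and its density}\label{sec:measure}

This section is devoted to the following result.

\begin{proposition}\label{prop:graph}
There is a Radon measure $\omega$ on $\R^{d-1}$ with
\begin{equation}\label{eq:omega}
\omega(\Delta_r(z'))\asymp h_z(r)^2\,r^{d-1-2s}\qquad(z\in\partial D,\ r>0),
\end{equation}
whose null sets are Lebesgue null sets. For almost every $z\in\partial D$ there is
$a\in(0,\infty)$ with $h(x)=a\pi_z(x)+o(|x-z|^s)$, where $\pi_z$ is formed with the
inner normal of $D$.
\end{proposition}

For $\lambda>0$ we define $X(x',\lambda)$ by $h(x',X(x',\lambda))=\lambda$, and we
put $X(\cdot,0)=\phi$. By Lemma~\ref{lem:h},
\begin{equation}\label{eq:X}
|\nabla_{x'}X|\le\delta,\qquad\lambda\,\partial_\lambda X\asymp X-\phi .
\end{equation}
By \eqref{eq:hlocal}, $X$ is locally Lipschitz on $\R^{d-1}\times[0,\infty)$.
We write
\[
\xi=(x',\lambda),\quad\bar\xi=(x'+y',\bar\lambda),\quad
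\df{\eta}=\eta(\xi)-\eta(\bar\xi),\quad
\mathrm d\mathsf m=\mathrm d\bar\lambda\d\lambda\d x'\,\nu(\mathrm dy).
\]
The measure $\mathsf m$ is invariant under
$(\xi,\bar\xi,y)\mapsto(\bar\xi,\xi,-y)$, and the function
\[
\mathsf S=\1_{\{y_d+\df X>0\}}-\1_{\{\lambda>\bar\lambda\}}
\]
changes sign $\mathsf m$-almost everywhere under this map. If $x=(x',X(\xi))$, then
$y_d+\df X>0$ means $h(x+y)>\bar\lambda$. So $\mathsf S$ equals the sign of
$\delta_yh(x)$ when $\bar\lambda$ lies between $h(x)$ and $h(x+y)$, and it vanishes
otherwise. For Lipschitz $\eta$ with compact support in $\R^{d-1}\times[0,\infty)$
we set
\[
\cA(\eta)=\tfrac12\int\mathsf S\,\df\eta\d\mathsf m .
\]

\begin{lemma}\label{lem:omega}
The integral $\cA(\eta)$ converges absolutely, and
$\cA(\eta)=\int\eta(\cdot,0)\d\omega$ for a Radon measure $\omega$ which satisfies
\eqref{eq:omega}. Let $w$ be the density of its absolutely continuous part. For
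almost every $z\in\partial D$ we have $h=a\pi_z+o(|x-z|^s)$, where $a^2$ is a
positive multiple of $w(z')$.
\end{lemma}

\begin{proof}
\textit{Step 1. (Convergence)} Normalizing at $(z,r)$, and rescaling $\eta$
accordingly, divides $\cA$ by $h_z(r)^2r^{d-1-2s}$. So let $h$ be normalized. By
symmetry we may restrict the integral to $\xi\in\supp\eta$, which confines $x$ to a
ball $B$. Since $\mathrm d\lambda=\partial_dh\d x_d$, the bounds \eqref{eq:hbounds}
and \eqref{eq:hlocal} give
\[
\int|\mathsf S\df\eta|\d\mathsf m
\lesssim\int_{D\cap B}\frac ht\int|\delta_yh|\min\{1,|y|+|\delta_yh|\}\,
\nu(\mathrm dy)\d x\lesssim\int_{D\cap B}t^{s-1-3\eps}\d x<\infty .
\]
The majorant used here does not depend on $h$. So the jumps with $|y|<\rho$ or
$|y|>1/\rho$ contribute uniformly little as $\rho\to0$. On the remaining jumps
bounded convergence applies. Hence $\cA(\eta)$ is continuous under locally uniform
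convergence of normalized solutions and of their boundaries. Here we also admit
limits of the form $(x\cdot n)_+^s$.

\textit{Step 2. (The equation)} Suppose that $\eta$ vanishes near $\{\lambda=0\}$.
Let $L_\rho$ be the operator with Lévy measure $\1_{\{|y|>\rho\}}\nu$.
By antisymmetry,
\[
\cA(\eta)=-\lim_{\rho\to0}\int\eta(x',h)\,\partial_dh\;L_\rho h\d x .
\]
For $\chi\in C_c^\infty(D)$ we have $L(\chi h)\in L^2(\R^d)$, and so
$\chi h\in H^{2s}$. By Plancherel's theorem $L_\rho h\to Lh=0$ in
$L^2_{\rm loc}(D)$. Thus $\cA(\eta)=0$. If we only know $\eta(\cdot,0)=0$, the same
follows by approximating $\eta$ with $\eta(x',(\lambda-\rho)_+)$. Therefore
$\cA(\eta)$ depends only on $\eta(\cdot,0)$.

\textit{Step 3. (Positivity and size)} Take $\eta=\eta_0(x')\chi(\lambda)$ with
$\eta_0\ge0$ and $\chi=(1-\lambda/\rho)_+$. Then
\[
2\df\eta=\big(\eta_0(x')+\eta_0(x'+y')\big)\df\chi
+\big(\chi(\lambda)+\chi(\bar\lambda)\big)\df{\eta_0}.
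\]
We have $\mathsf S\df\chi\ge0$. The contribution of the second term tends to zero
with $\rho$ by dominated convergence. Indeed, $\mathsf S\df{\eta_0}$ is integrable
over $\{\lambda\le1\}$ by Step 1 and because $|\delta_yh|\le C(1+|y|^s)$ there.
Hence $\cA(\eta)\ge0$, and $\omega$ exists.

For $h=(x\cdot n)_+^s$ the function $\mathsf S$ does not depend on $x'$. Then the
first term contributes $c(n)\int\eta_0$, where $c(n)>0$ is independent of $\rho$ by
scaling. The upper bound in \eqref{eq:omega} is contained in Step 1. The lower
bound follows for small $\delta_0$ from the continuity in Step 1, the last
assertion of Lemma~\ref{lem:h}, and $c(e_d)>0$.

\textit{Step 4. (Blow-up)} Let $\phi$ be differentiable at $z'$. By
\eqref{eq:hbounds}, \eqref{eq:hlocal} and the Liouville theorem,
$h(z+rx)/h_z(r)\to(x\cdot n/n_d)_+^s$ locally uniformly. By Steps 1 and 3,
\[
h_z(r)^{-2}r^{2s+1-d}\int\eta_0\big((x'-z')/r\big)\,\omega(\mathrm dx')
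\to c\int\eta_0
\]
with some $c>0$. Lebesgue's differentiation theorem now shows that
$h_z(r)^2r^{-2s}\to w(z')/c$ for almost every $z'$.
\end{proof}

It remains to show that $w>0$ almost everywhere. We first consider periodic graphs.
Let $\T=\R^{d-1}/\mathbb Z^{d-1}$. Fix an even mollifier
$0\le\varrho\in C_c^\infty(\Delta_1)$ with $\varrho(0)>0$, write $\varrho_r$ for
its $L^1$-dilates, and put $w_r=\varrho_r*\omega$. By \eqref{eq:omega} the measure
$\omega$ is doubling, so $w_r\asymp r^{1-d}\omega(\Delta_r(\cdot))$. Let
$[\eta]_r(x')=\sup_{\Delta_r(x')}(|\eta|+r|\nabla\eta|)$. The next lemma is the key
estimate.

\begin{lemma}\label{lem:lip}
Let $\phi_0,\phi_1:\T\to\R$ be $\delta_0$-Lipschitz, with measures
$\omega_0,\omega_1$. Then
$\cI:=\int_\T(\phi_1-\phi_0)\d(\omega_1-\omega_0)\ge0$. For all $r\le1$ and all
Lipschitz $\eta:\T\to\R$,
\[
\Big|\int_\T\eta\d(\omega_1-\omega_0)\Big|^2
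\lesssim\frac{\cI}{r}\int_\T[\eta]_r^2\;\varrho_r*(\omega_0+\omega_1)\d x'.
\]
\end{lemma}

\begin{proof}
In this proof $x'$ is integrated over $\T$. By periodization,
$\cA(\eta)=\int_\T\eta(\cdot,0)\d\omega$ for periodic Lipschitz $\eta$ which vanish
for large $\lambda$. The function $q=X_1-X_0$ is bounded by
$\|\phi_1-\phi_0\|_\infty$, by comparison. The difference
$\mathsf S_1-\mathsf S_0$ is zero or has the sign of $\df q$. So it equals
$\mathsf K\df q$, where $\mathsf K\ge0$ and $\mathsf K=0$ if $\df q=0$.
The nonnegative form
$\cQ(\eta,\zeta)=\frac12\int\mathsf K\df\eta\df\zeta\d\mathsf m$ therefore satisfies
\begin{equation}\label{eq:Q}
\cQ(q,\eta)=\int_\T\eta(\cdot,0)\d(\omega_1-\omega_0).
\end{equation}
We write $\cQ(\eta)=\cQ(\eta,\eta)$.

\textit{Step 1. (Return to the original variables)} For $\theta\in[0,1]$ let
$X_\theta=X_0+\theta q$. It satisfies \eqref{eq:X} with
$\phi_\theta=X_\theta(\cdot,0)$. Let $h_\theta$ be the corresponding inverse
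function, and put $t_\theta=x_d-\phi_\theta$ and $k_\theta=h_\theta/t_\theta$.
We extend $h_\theta$ and $k_\theta$ by zero below the graph.

Fix $\xi$ and $y$. Up to its endpoints, $\{\bar\lambda:\mathsf K\ne0\}$ is the open
interval on which $y_d+\df{X_0}$ and $y_d+\df{X_1}$ have opposite signs. There the
equation $y_d+\df{X_\theta}=0$ defines an injective, locally Lipschitz function
$\theta(\bar\lambda)\in(0,1)$. With $x=(x',X_\theta(\xi))$ the equation says that
$\bar\lambda=h_\theta(x+y)$. Differentiating it and using \eqref{eq:X}, we obtain
\[
\mathsf K=\frac1{|\df q|}
=\frac{|\theta'(\bar\lambda)|}{\partial_\lambda X_\theta(\bar\xi)}
\lesssim|\theta'(\bar\lambda)|\,k_\theta(x+y).
\]
We change variables from $\bar\lambda$ to $\theta$ and then, for fixed $\theta$,
from $\lambda$ to $x_d$. With $\eta_\theta(x)=\eta(x',h_\theta(x))$ this gives
\begin{equation}\label{eq:euler}
\cQ(\eta)\lesssim\int_0^1\iint k_\theta(x)k_\theta(x+y)
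(\delta_y\eta_\theta)^2\,\nu(\mathrm dy)\d x\d\theta .
\end{equation}

\textit{Step 2. (A local bound)} Let $r>0$, $H\ge\max_ih_i(z',\phi_i(z')+r)$ and
$Z=\{x\in\R^d: x'\in\Delta_r(z'),\ 0<h_\theta\le2H\}$. We claim that
\begin{equation}\label{eq:bump}
\int_Z\int k_\theta(x)k_\theta(x+y)\min\{1,|y|/r\}^2\,\nu(\mathrm dy)\d x
\lesssim H^2r^{d-2-2s}.
\end{equation}
By scaling let $r=H=1$. As a function of $(x',t_\theta)$, the function $h_\theta$
lies between the corresponding functions for $\theta=0$ and $\theta=1$. So it obeys
\eqref{eq:hbounds}, centered at $z'$. Put
$\psi=t_\theta^{s-\eps-1}\1_{\{0<t_\theta<1\}}$. For $x\in Z$ we get
\[
k_\theta(x)\lesssim1+\psi(x),\qquad
k_\theta(x+y)\lesssim(1+|y|)^{2\eps}\big(1+\psi(x+y)\big).
\]
Also $\int_Zk_\theta\lesssim1$, since $k_\theta\d x_d\asymp\mathrm d\lambda$. The
measure $\tilde\nu=\min\{|y|^2,|y|^{2\eps}\}\nu$ is finite, and $\psi$ is integrable
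on vertical lines. Hence it only remains to bound
\[
\int_{\{x'\in\Delta_1(z')\}}\int\psi(x)\psi(x+y)\,\tilde\nu(\mathrm dy)\d x .
\]
If $s>1/2$, then $\psi$ is square integrable on vertical lines, and the
Cauchy--Schwarz inequality suffices. If $s\le1/2$, then by \eqref{pUB} the density
of $\tilde\nu$ is at most
$C|y_d|^{-\eps}\min\{|y'|^{1-d+\eps},|y'|^{-d+\eps}\}$. Integrating first in $y_d$,
we see that $\int\psi(x+y)\tilde\nu(\mathrm dy)\lesssim1$. This proves
\eqref{eq:bump}.

\textit{Step 3. (Extensions)} Let $\chi$ be smooth with $\chi=1$ on $[0,1]$ and
$\chi=0$ on $[2,\infty)$. Above $\Delta_r(z')$ we have $t_\theta\gtrsim r$ wherever
$h_\theta\ge H$. Thus $|\nabla\chi(h_\theta/H)|\lesssim1/r$ there.

Take a partition of unity $\zeta_i$ on $\T$ subordinate to balls
$\Delta_{r/4}(z_i')$ of bounded overlap. Let $H_i$ be the smallest value admissible
in Step 2 for $z_i'$ and $r$. Put
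$\tilde\eta=\sum_i\zeta_i\eta\,\chi(\lambda/H_i)$. Only boundedly many terms
contribute to $\df{\tilde\eta}$ at any point. So \eqref{eq:euler}, \eqref{eq:bump}
and \eqref{eq:omega} give
\begin{equation}\label{eq:ext}
\cQ(\tilde\eta)\lesssim\frac1r\int_\T[\eta]_r^2\;\varrho_r*(\omega_0+\omega_1)\d x'.
\end{equation}
For large $R$ we may also take $r=R$ and $H=2R^s$ in Step 2. Since $\Delta_R$
contains about $R^{d-1}$ periods, $\chi_R=\chi(\lambda/(2R^s))$ satisfies
$\cQ(\chi_R)\lesssim1/R$.

\textit{Step 4.} We have
$\df{\chi_Rq}^2=\df q\df{\chi_R^2q}+q(\xi)q(\bar\xi)\df{\chi_R}^2$. By \eqref{eq:Q}
this yields $\cQ(\chi_Rq)\le\cI+C/R$. Fatou's lemma gives $\cQ(q)\le\cI$. The claim
now follows from \eqref{eq:Q}, \eqref{eq:ext} and
$\cQ(q,\tilde\eta)^2\le\cQ(q)\cQ(\tilde\eta)$.
\end{proof}

\begin{lemma}\label{lem:entropy}
If $\phi:\T\to\R$ is $\delta$-Lipschitz and $\delta\le\delta_0$, then
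$|\{w=0\}\cap\T|\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $\bar w=\omega(\T)\asymp1$. It suffices to show that the total variation of
$\omega-\bar w\d x'$ is at most $C\delta$. By comparison and Step 1 of
Lemma~\ref{lem:omega}, the measures of mollifications of $\phi$ converge weakly to
$\omega$. So we may assume that $\phi$ is smooth. Then $h\le C_\phi t^s$, see
\cite[Proposition 6.1]{Gru}, and hence $\omega=w\d x'$ with bounded $w$.
A superscript $a$ denotes translation by $a\in\R^{d-1}$.

\textit{Step 1. (Carleson estimate)} Let $r_j=2^{-j}$. Up to a constant,
$\phi=\sum_{j\ge0}\psi_j$, where $\psi_j=(\varrho_{r_j}-\varrho_{2r_j})*\phi$ for
$j\ge1$ and $\psi_0=\varrho_1*\phi-\int_\T\phi$. Put
\[
\beta_j(x')=\sup_{\Delta_{2r_j}(x')}
\big(r_j^{-1}|\psi_j|+|\nabla\psi_j|+r_j|\nabla^2\psi_j|\big),\qquad
b_j=\int_\T\beta_j^2\sup_{r\ge r_j}\frac{\omega(\Delta_r(x'))}{r^{d-1}}\d x'.
\]
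We have $\beta_0\lesssim\delta$. For $j\ge1$ and $m\ge0$, the function
$r_j^{m-1}\nabla^m\psi_j$ is the convolution of $\nabla\phi$ with a dilate of a
fixed $C_c^\infty$ kernel of mean zero. For $m=0$ this uses that $\varrho$ is even.
Sobolev's embedding and Plancherel's theorem give
$\sum_{r_j\le r}\int_{\Delta_r}\beta_j^2\lesssim\delta^2r^{d-1}$ for all balls
$\Delta_r$. Let $\mathsf M$ be the maximal operator and let
$\Ent(g)=\int_\T g\log(g/\bar w)$. Carleson's embedding theorem and the $L\log L$
maximal inequality \cite{Ste} yield
\begin{equation}\label{eq:carleson}
\sum_jb_j\lesssim\delta^2\int_\T\mathsf Mw\lesssim\delta^2\big(1+\Ent(w)\big).
\end{equation}

\textit{Step 2. (Translations)} Let $|a|\le r\le1$, and let $\cI(a)$ be the
quantity from Lemma~\ref{lem:lip} for $\phi$ and $\phi^a$. We apply that lemma to
$\eta=\psi_j^a-\psi_j$ at scale $r_j$ and sum over $j$. This gives
\[
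\cI(a)^{1/2}\lesssim\sum_j\Big(\frac1{r_j}\int_\T[\psi_j^a-\psi_j]_{r_j}^2\,
(w_{r_j}+w_{r_j}^a)\Big)^{1/2}.
\]
Here $[\psi_j^a-\psi_j]_{r_j}\le\min\{r,r_j\}(\beta_j+\beta_j^a)$. We take the
$L^2$-average in $a$ and use the inequalities of Minkowski and Cauchy--Schwarz:
\[
\frac1r\fint_{\Delta_r}\cI(a)\d a\lesssim\sum_j\min\{r/r_j,r_j/r\}^{1/2}\,b_j .
\]
Next let $F=(w_r^a-w_r)/w_r$ and $\eta=\varrho_r*F$. Then
$[\eta]_r^2\lesssim\fint_{\Delta_{2r}(\cdot)}F^2$. Lemma~\ref{lem:lip} and the
doubling property give $\int_\T F^2w_r\lesssim\cI(a)/r$. Therefore
\begin{equation}\label{eq:fisher}
\cD(r):=\fint_{\Delta_r}\int_\T\frac{(w_r^a-w_r)^2}{w_r}\d x'\d a
\quad\text{satisfies}\quad
\cD(1)+\int_0^1\cD(r)\frac{\mathrm dr}r\lesssim\sum_jb_j .
\end{equation}

\textit{Step 3. (Entropy)} Let $W_r=\varrho_r*w_r\asymp w_r$. Then
$\partial_rW_r=-2\operatorname{div}V_r$ with $V_r=(x'\varrho)_r*w_r$. The kernels
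$x'\varrho$ and $\nabla\varrho$ have mean zero, so
$|V_r|+r|\nabla W_r|\lesssim\fint_{\Delta_r}|w_r^a-w_r|\d a$. It follows that
\[
\big|r\partial_r\Ent(W_r)\big|
=2\Big|\int_\T\frac{V_r\cdot r\nabla W_r}{W_r}\Big|\lesssim\cD(r).
\]
By Poincaré's inequality,
$\Ent(W_1)\le\int_\T(W_1-\bar w)^2/\bar w\lesssim\cD(1)$. With \eqref{eq:carleson}
and \eqref{eq:fisher} we arrive at $\Ent(w)\lesssim\delta^2(1+\Ent(w))$. Since
$\Ent(w)$ is finite, $\Ent(w)\lesssim\delta^2$ if $\delta_0$ is small. Pinsker's
inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Let $I\subset\R^{d-1}$ be a cube. Extend $\phi|_I$ by even reflections to a periodic
$\delta$-Lipschitz function, with solution $\tilde h$ and density $\tilde w$. By
Lemma~\ref{lem:entropy} and scaling, $|\{\tilde w=0\}\cap I|\le|I|/2$ if $\delta_0$
is small. By Lemma~\ref{lem:bh}(ii), $\tilde h\le C_zh$ near each $z\in\partial D$
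with $z'$ in the interior of $I$. So Lemma~\ref{lem:omega} gives
$|\{w=0\}\cap I|\le|I|/2$. As $I$ is arbitrary, $w>0$ almost everywhere. All
assertions now follow from Lemma~\ref{lem:omega}.
\end{proof}

\section{Boundary estimates}\label{sec:boundary}

We begin with the duality estimate. For a dyadic cube $I\subset\R^{d-1}$ of side
$\ell_I$, let $z_I\in\partial D$ lie above its center, and put
\[
h_I=h_{z_I}(\ell_I),\qquad T_I=\{x'\in I,\ 0<t<\ell_I\},\qquad
m_I(v)=\inf_{T_I}v/h .
\]
For a finite family $\cF$ of disjoint dyadic cubes we define
\[
g_\cF=\sum_{I\in\cF}h_I\ell_I^{-1-2s}\1_{T_I},\qquad
m_\cF(v)=\sum_{I\in\cF}m_I(v)\1_I .
\]
The function $m_\cF(v)$ increases when cubes are subdivided. If the cubes $I\ni z'$
shrink to a point, then $\lim m_I(v)\ge\gamma_z(v)$.

\begin{lemma}\label{lem:dual}
If $v\ge0$ and $Lv\ge0$ in $D$, then $\int g_\cF v\asymp\int m_\cF(v)\d\omega$.
Moreover, $\Psi_\cF:=G_Dg_\cF\lesssim h/t$ in $D$, uniformly in $\cF$.
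\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:bh}(i) and \eqref{eq:omega}. Subdivide
$\cF$ into a family $\cF'$ of cubes of equal side $\rho$. The function
$h(\cdot-\rho e_d)$ is a subsolution in $\R^d$ which vanishes on $\{t<\rho\}$.
So $k_\rho$ from \eqref{eq:krho} satisfies
\[
Lk_\rho\ge\rho^{-1}\1_{\{t<\rho\}}\int h(\cdot+y-\rho e_d)\,\nu(\mathrm dy)
\gtrsim g_{\cF'}\quad\text{in }D,
\]
by \eqref{eq:nondeg}. Hence $\Psi_{\cF'}\lesssim k_\rho\lesssim h/t$. For bounded,
compactly supported $g\ge0$, the first claim applied to $v=G_Dg$ gives
$\int g\Psi_\cF=\int g_\cF v\lesssim\int g_{\cF'}v=\int g\Psi_{\cF'}$.
\end{proof}

From now on we fix $\delta=\delta_0/2$ and a function $\phi_0\in C^1_c(\R^{d-1})$
with $|\nabla\phi_0|\le\delta$. Let $\Sigma$ be its graph, with the upward normal
$n$. Every oriented $C^1$ hypersurface is locally of this form in suitable
coordinates, so it suffices to treat this $\Sigma$. We fix a ball
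$B\supset\overline\Omega$ and only need to consider $z\in\Sigma\cap\overline B$.
Constants may now also depend on $\phi_0$ and $B$.

Let $\cW^+$ and $\cW^-$ be the dyadic Whitney cubes above and below $\Sigma$, with
$20\diam Q\le\dist(Q,\Sigma)\le80\diam Q$. We write $\ell_Q$ for the side of $Q$ and
$I(Q)$ for its projection to $\R^{d-1}$. We call numbers $a_Q\ge0$, indexed by
$\cW^+$ or by $\cW^-$, \emph{summable at $z\in\Sigma$} if
\[
\sum\{a_Q:\ \ell_Q\le1,\ \dist(Q,z)<A\ell_Q\}<\infty\quad\text{for every }A .
\]
Capacity is monotone and subadditive. Hence \eqref{C} holds at $z$ if and only if
\[
c_Q:=\ell_Q^{2s-d}\Capa(Q\setminus\Omega),\qquad Q\in\cW^+,
\]
is summable at $z$. Likewise, \eqref{T} implies that
$\ell_Q^{-d-2s}\Tor(\Omega\cap2Q)$, $Q\in\cW^-$, is summable at $z$.

For a compact set $S\subset\Sigma$ with projection $S'$ we use the sawtooth domains
\[
D^\pm=\big\{x_d>\phi_0(x')\pm\delta\min\{\dist(x',S'),1\}\big\}.
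\]
Sections~\ref{sec:flat} and~\ref{sec:measure} apply to them, and their normal
equals $n$ almost everywhere on $S$. There is a constant $A_0$, independent of $S$,
such that $\dist(Q,S)\le A_0\ell_Q$ for every small $Q\in\cW^+$ which meets $D^+$,
and for every small $Q\in\cW^-$ such that $2Q\not\subset D^-$. For such a cube $Q$
and for $x'\in I(Q)$, a point $z\in S$ with $z'$ nearest to $x'$ satisfies
$\dist(Q,z)<A_1\ell_Q$, where $A_1=A_1(A_0,d)$. We always take
\begin{equation}\label{eq:S}
S=\Big\{z\in\Sigma\cap\overline B:\
\sum\{a_Q:\ \ell_Q\le\ell_0,\ \dist(Q,z)<A_1\ell_Q\}\le\vartheta\Big\}
\end{equation}
with $\vartheta>0$ and a small $\ell_0>0$. This set is compact. For fixed
$\vartheta$, each point of $\Sigma\cap\overline B$ at which $a_Q$ is summable lies
in $S$ once $\ell_0$ is small. If the sum runs over the cubes just described with
$\ell_Q\le\ell_0$, then the choice of $A_1$ gives
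\begin{equation}\label{eq:stop}
\sum a_Q\1_{I(Q)}\le\vartheta\quad\text{on }\R^{d-1}.
\end{equation}

\subsection{Boundary regularity}

For $Q\in\cW^-$ we measure the size of $\Omega\cap2Q$ in one of two ways:
\begin{itemize}
\item[(a)] $\vartheta_Q=\ell_Q^{-d-2s}\Tor(\Omega\cap2Q)$, in which case we assume
\eqref{pUB};
\item[(b)] $\vartheta_Q=\ell_Q^{1-d}|\Pi_Q|$, where $\Pi_Q$ is the set of all $x'$
whose vertical line meets $\Omega\cap2Q$ in a set of positive length.
\end{itemize}
Let $U=G_\Omega1$. It is bounded, and $LU\le\1_\Omega$ in $\R^d$ by \eqref{eq:kato}.

\begin{lemma}\label{lem:dust}
Let $Q\in\cW^-$ with $\vartheta_Q\le1$. Suppose that $N\ge\ell_Q^{2s}$ and
$U\le N(1+\dist(\cdot,Q)/\ell_Q)^{s+\eps}$. Then, with $\alpha=2s/(d+2s)$,
\[
\fint_{\frac74Q}U\lesssim\vartheta_QN,\qquad
\sup_{\frac32Q}U\lesssim\vartheta_Q^\alpha N .
\]
\end{lemma}

\begin{proof}
Rescale so that $\ell_Q=N=1$. The first bound is clear in case (b). In case (a) put
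$F(p)=\int_{pQ}U$. For $7/4\le p<p'\le2$ let $\chi$ be a cutoff between $pQ$ and
$p'Q$. By \eqref{eq:cacc},
\[
F(p)^2\lesssim\vartheta_Q\,\cE(\chi U)\lesssim\vartheta_Q(p'-p)^{-2}F(p').
\]
So $F(p)\le\frac12F(p')+C\vartheta_Q(p'-p)^{-2}$, and the usual iteration gives
$F(7/4)\lesssim\vartheta_Q$. The second bound follows by optimizing over $K$ in
Lemma~\ref{lem:sup}(i).
\end{proof}

\begin{proposition}\label{prop:upper}
At almost every $z\in\Sigma$ at which $\vartheta_Q$ is summable, every solution $u$
to \eqref{eq:main} has a fractional normal derivative. If it is nonzero for some
$u$, then \eqref{C} holds at $z$.
\end{proposition}

\begin{proof}
Define $S$ by \eqref{eq:S} with $a_Q=\vartheta_Q$ and a small $\vartheta\le 1$ to be
chosen. It suffices to prove the claim almost everywhere on $S$. We work in
$D=D^-$. Let $V\in U+\dot H^s_D$ solve $LV=\1_B$ in $D$. By comparison,
$U\le V\le G_{\R^d}\1_B$. The main task is to show that
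\begin{equation}\label{eq:finite}
\int_{S'}\gamma_z(V)\,\omega(\mathrm dz')<\infty .
\end{equation}
Constants in $\lesssim$ do not depend on $\vartheta$, $\ell_0$ or $S$. Constants
called $C_*$ may depend on them, but not on the number $\rho$ below.

\textit{Step 1. (Stopping cubes)} Fix a dyadic number $\rho<\ell_0$. Start with the
unit dyadic cubes near the projection of $B$. Subdivide a cube $I$ as long as
$\ell_I>\rho$ and $\dist(I,S')\le A_0\ell_I$. Call the resulting family $\cF$.
Every $J\in\cF$ satisfies
\begin{equation}\label{eq:leaf}
\ell_J\gtrsim\rho+\min\{\dist(x',S'),1\}\quad\text{for }x'\in J,
\end{equation}
and the cubes of $\cF$ which meet $S'$ have side $\rho$. Put $M_I=1+m_I(V)$,
$M_\cF=\sum_{I\in\cF}M_I\1_I$ and $Y=\int M_\cF\d\omega<\infty$. By Fatou's lemma,
\eqref{eq:finite} follows once we know that $Y\le C_*$.

Lemma~\ref{lem:bh}(i) gives $\fint_{B_R(z_I)}V\lesssim M_Ih_{z_I}(R)$ for
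$R\ge\ell_I$. If $\ell_I\le1$, then $h_I\gtrsim\ell_I^{s+\eps}$, and
Lemma~\ref{lem:sup}(ii) yields
\begin{equation}\label{eq:size}
U\lesssim M_Ih_I\,(1+|x-z_I|/\ell_I)^{s+\eps}.
\end{equation}

\textit{Step 2. (The dual functional)} Let $g=g_\cF$, $\Psi=\Psi_\cF$ and
$\sigma(\varphi)=\int g\varphi-\cE(\Psi,\varphi)$. This functional vanishes on
$\dot H^s_D$, and it is positive by \eqref{eq:kato}. So $\sigma(\varphi)\ge0$
whenever $\varphi\ge0$ a.e.\ on $D^c$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:Y}
Y\lesssim1+\int gV=1+\int_B\Psi+\sigma(U)\lesssim1+\sigma(U).
\end{equation}
Since $\Psi\lesssim\partial_dh$, the integral of $\Psi$ over a vertical segment in
$B_R(z_I)$ is at most $Ch_I(R/\ell_I)^{s+\eps}$ for $R\ge\ell_I$. Let $\chi$ be a
standard bump function of scale $\ell_I$ at distance $O(\ell_I)$ from $z_I$. It
follows that $\int\Psi|L\chi|\lesssim h_I\ell_I^{d-1-2s}$. Suppose in addition that
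all boxes $T_J$, $J\in\cF$, which meet $\supp\chi$ have $\ell_J\gtrsim\ell_I$. Then
$g\lesssim h_I\ell_I^{-1-2s}$ on $\supp\chi$, and we conclude that
\begin{equation}\label{eq:sigma}
h_I\,\sigma(\chi)\lesssim\omega(I).
\end{equation}

\textit{Step 3. (Estimate of $\sigma(U)$)} Let $\chi_Q$, $Q\in\cW^-$, be a partition
of unity subordinate to the cubes $\frac32Q$. Only cubes for which $2Q$ meets
$\Omega\setminus D$ matter. A point $x\in 3Q\cap D$ satisfies
$\dist(x',S')\ge10\diam Q$. By \eqref{eq:leaf}, this makes \eqref{eq:sigma}
applicable to $\chi_Q$ and $I(Q)$. We distinguish four groups of cubes.

\textit{Large cubes: $\ell_Q>\ell_0$.} There are finitely many of them, and they
contribute at most $C_*$.

\textit{Small cubes: $\ell_Q<\rho$.} Each of them lies within distance $C\rho$ of
$z_J$ for some $J\in\cF$ which meets $S'$. By \eqref{eq:size} for $J$ and
Lemma~\ref{lem:dust}, $U\lesssim\vartheta^\alpha M_Jh_J$ on $\frac32Q$. So on $D^c$
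the sum of these $U\chi_Q$ is at most $C\vartheta^\alpha\sum_JM_Jh_J\chi_J$, with
bump functions $\chi_J$ of scale $\rho$. By \eqref{eq:sigma}, this group contributes
at most $C\vartheta^\alpha Y$.

For the remaining cubes $I=I(Q)$ is a union of cubes of $\cF$. Hence
\begin{equation}\label{eq:MI}
M_I\,\omega(I)\le\int_IM_\cF\d\omega .
\end{equation}

\textit{Intermediate cubes with $3Q\cap D\ne\emptyset$.} Here
$\dist(\cdot,S')\asymp\ell_Q$ on $I(Q)$, so the cubes $I(Q)$ have bounded overlap.
By Lemma~\ref{lem:dust}, \eqref{eq:size} and \eqref{eq:sigma},
$\sigma(U\chi_Q)\lesssim\vartheta^\alpha M_I\omega(I)$. By \eqref{eq:MI}, this group
contributes at most $C\vartheta^\alpha Y$.

\textit{Intermediate cubes with $3Q\cap D=\emptyset$.} Here
\[
\sigma(U\chi_Q)=\int U\chi_Q\,(\nu*\Psi)\d x\lesssim\vartheta_QM_I\,\omega(I).
\]
Indeed, in case (a) we have $\nu*\Psi\lesssim h_I\ell_I^{-1-2s}$ on $2Q$ by
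\eqref{pUB}, and we use Lemma~\ref{lem:dust}. In case (b), the integral of
$\nu*\Psi$ over each vertical segment of $2Q$ is at most $Ch_I\ell_I^{-2s}$, and we
use \eqref{eq:size}. By \eqref{eq:MI} and \eqref{eq:stop}, this group contributes
at most $C\vartheta Y$.

Thus \eqref{eq:Y} gives $Y\le C_*+C\vartheta^\alpha Y$. We fix $\vartheta$ with
$C\vartheta^\alpha\le1/2$. This proves \eqref{eq:finite}.

\textit{Step 4. (The expansion)} By Proposition~\ref{prop:graph}, at almost every
$z\in S$ we have $\gamma_z(V)<\infty$ and $h=a\pi_z+o(|x-z|^s)$ with $a>0$. Fix such
a point. By linearity we may assume $0\le f\le1$. Then $0\le u\le U$, and
$V-u\ge0$ is a supersolution in $D$ by \eqref{eq:kato}. Lemma~\ref{lem:trace} for
$V$ and for $V-u$ gives the second part of \eqref{eq:derivative}, with
\[
\partial_n^su(z)=a\big(\gamma_z(V)-\gamma_z(V-u)\big).
\]
The first part follows from Lemma~\ref{lem:sup}(ii) with $\beta=s$.

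\textit{Step 5. (Necessity of \eqref{C})} Since $|u|\le\|f\|_\infty U$, we may
assume $\partial_n^sU(z)>0$. Then $v=V-U$ satisfies $\gamma_z(v)<\gamma_z(V)$.
Off $\Omega$ we have $v=V$. So for small $r$ the function $v_{4r}$ from
Lemma~\ref{lem:trace} is at least $c\,h_z(r)$ on
$\Gamma^+_{\kappa,r}\setminus\Omega$, with $c>0$ independent of $r$. Cover
$\Gamma^+_{\kappa,r}$ by boundedly many balls of radius $c_\kappa r$ whose doubles
lie in $D\cap B_{4r}(z)$. Lemma~\ref{lem:sup}(iv) and Lemma~\ref{lem:trace} give
$\Capa(\Gamma^+_{\kappa,r}\setminus\Omega)\le Cr^{d-2s}E(4r)$. This implies
\eqref{C}.
\end{proof}

\subsection{Hopf boundary lemma}

\begin{proposition}\label{prop:hopf}
Assertions \textup{(i)} and \textup{(iii)} of Theorem~\ref{th:general} hold at
almost every $z\in\Sigma$.
\end{proposition}

\begin{proof}
Define $S$ by \eqref{eq:S} with $a_Q=c_Q$ and $\vartheta=1$. It suffices to argue
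almost everywhere on $S$. In this proof $D$, $h$, $\omega$ and $\gamma$ refer to the
epigraph of $\phi_0$, while $h^+\le h$ and $\gamma^+$ refer to $D^+\subset D$.

\textit{Step 1. (A potential which covers the complement)} For $Q\in\cW^+$ let $p_Q$
minimize $\cE$ among the functions in $\dot H^s_D$ which are at least one a.e.\ on
$Q\setminus\Omega$. Then $0\le p_Q\le1$. Multiplying competitors for the capacity by
a cutoff shows that $\cE(p_Q)\lesssim\Capa(Q\setminus\Omega)$. Moreover,
$\cE(p_Q,\varphi)\ge0$ for all $\varphi\in\dot H_D^s$ with $\varphi\ge0$ on
$Q\setminus\Omega$. In particular $Lp_Q\ge0$ in $D$. We choose
$\varphi=(\sup_Q\Psi_\cF)\,p_Q-\Psi_\cF$ and put $h_Q=\sup_Qh$. By
Lemma~\ref{lem:dual},
\begin{equation}\label{eq:pQ}
h_Q\int g_\cF\,p_Q=h_Q\,\cE(\Psi_\cF,p_Q)\lesssim h_Q^2\ell_Q^{-1}\cE(p_Q)
\lesssim c_Q\,\omega(I(Q))
\end{equation}
for every $\cF$. Let $\cW_N$ consist of the cubes $Q\in\cW^+$ which meet $D^+$ and
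have $\ell_Q\le2^{-N}\ell_0$. Put
\[
v_N=\min\Big\{h,\sum_{Q\in\cW_N}h_Qp_Q\Big\}.
\]
By \eqref{eq:kato}, $h-v_N$ is a decreasing limit of nonnegative subsolutions in
$\R^d$. So $v_N\in\cX$ and $Lv_N\ge0$ in $D$. From \eqref{eq:pQ},
Lemma~\ref{lem:dual} and Fatou's lemma we get
\[
\int_{S'}\gamma_z(v_N)\,\omega(\mathrm dz')
\lesssim\sum_{Q\in\cW_N}c_Q\,\omega(I(Q)).
\]
The series converges by \eqref{eq:stop}, so the right-hand side tends to zero as
$N\to\infty$. The functions $v_N$ decrease with $N$. By
Proposition~\ref{prop:graph}, the following holds at almost every $z\in S$:
$\gamma_z(v_N)\to0$, and both $h$ and $h^+$ are positive multiples of $\pi_z$ up to
$o(|x-z|^s)$. We fix such a point. From here on constants may depend on $z$ and $u$.
For each $N$ and all sufficiently small $\rho$ we have
\begin{equation}\label{eq:cover}
v_N=h\quad\text{a.e. on }(D^+\setminus\Omega)\cap B_\rho(z).
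\end{equation}

\textit{Step 2. (Proof of \textup{(i)})} By Lemma~\ref{lem:trace} we can fix $N$
such that $b=(h^+-v_N)_+$ satisfies $\fint_{B_r(z)}|b-a\pi_z|=o(r^s)$ with some
$a>0$. The function $b$ is a subsolution in $\R^d$. By \eqref{eq:cover} it vanishes
on $B_\rho(z)\setminus\Omega$, after decreasing $\rho$. Hence $b_j=(b-ju)_+$ is a
subsolution in $B_\rho(z)$ with $0\le b_j\le h$. Since $u>0$ in
$\Omega\cap B_\rho(z)$, we have $b_j\to0$ a.e.\ in $B_\rho(z)$. By
Lemma~\ref{lem:sup}(i), $b_j\to0$ uniformly in $B_{\rho/2}(z)$.

Let $\zeta>0$. We claim that $b_j\le\zeta h_z(r)(1+|x-z|/r)^{3s/2}$ for suitable $r$
and $j$. Off $B_{\rho/2}(z)$ this holds for small $r$ because $b_j\le h$. In
$B_{\rho/2}(z)$ it then holds for large $j$. Lemma~\ref{lem:bh}(ii) gives
$ju\ge b-C\zeta h$ in $B_r(z)$. For small $\zeta$ this proves (i).

\textit{Step 3. (Mass in the outer cone)} Now assume \eqref{pUB} and that \eqref{T}
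fails for some $\kappa$. Let $r_j=2^{-j}$,
\[
O_j=\Omega\cap\{r_j<|x-z|<4r_j,\ (z-x)\cdot n>\kappa|x-z|\},\qquad
\tau_j=r_j^{-d-2s}\Tor(O_j)\le C .
\]
We keep only large $j$ of one parity, chosen such that $\sum\tau_j=\infty$. Then the
sets $O_j$ are disjoint, and each has positive distance from $D$. By
\eqref{eq:nondeg} there is $K$ such that
\[
W_j=\{r_j<|x-z|<Kr_j,\ (x-z)\cdot n>|x-z|/K\}
\]
satisfies $\nu(W_j-x)\ge cr_j^{-2s}$ for $x\in B_{4r_j}(z)$. For large $j$ the
$cr_j$-neighborhood of $W_j$ lies in $D^+$.

By (i) and \eqref{pUB}, $\nu*(u\1_{W_j})\ge cr_j^{-s}$ on $O_j$. Let $\chi$ be a
cutoff which is one near $O_j$ and zero on $W_j$. Then $L(\chi u)\ge cr_j^{-s}$ in
$O_j$. Therefore $u\ge u_j:=cr_j^{-s}G_{O_j}1$, and
$\int u_j\asymp\tau_jr_j^{d+s}$. The function $f_j=\1_{W_j}\,\nu*u_j$ satisfies
\[
f_j\le C\tau_jr_j^{-s},\qquad\int f_j\ge c\tau_jr_j^{d-s}.
\]
Let $H_j=G_{D^+}f_j$. Then $H_j\le C\tau_jr_j^s$. So $H_j\le C\tau_jh^+$ on $W_j$,
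and hence everywhere by comparison. Since
$G_{D^+}\1_{B_{2Kr_j}(z)}\ge cr_j^{2s}$ on $W_j$, the symmetry of $G_{D^+}$ gives
$\fint_{B_{2Kr_j}(z)}H_j\ge c\tau_jr_j^s$. By Lemma~\ref{lem:bh}(i),
$\gamma^+_z(H_j)\ge c\tau_j$.

\textit{Step 4. (Proof of \textup{(iii)})} Sum over any finite set of indices, and
put $H=\sum H_j$, $\tau=\sum\tau_j$ and $\tilde u=u-\sum u_j\ge0$. Then
$L\tilde u\ge\sum f_j$ in $\Omega\cap D^+\cap B_\rho(z)$. Given $N$, take $\rho$ so
small that \eqref{eq:cover} holds. By \eqref{eq:kato}, the function
$(H-C\tau v_N-\tilde u)_+$ is a subsolution in $B_\rho(z)$. It vanishes off $D$, and
it is bounded independently of the set of indices. By Lemma~\ref{lem:bh}(ii) it is
at most $C_Nh$ near $z$. With Lemma~\ref{lem:trace} we obtain
\[
\liminf_{r\to0}r^{-s}\fint_{B_r(z)}u\ge\big(c-C\gamma_z(v_N)\big)\tau-C_N ,
\]
where $c$ and $C$ do not depend on $N$ or $\tau$. We fix $N$ such that the bracket
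is positive and let $\tau\to\infty$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Parts (i) and (iii) are Proposition~\ref{prop:hopf}. Part (ii) follows from
Proposition~\ref{prop:upper} in case (a), together with (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:perimeter}]
By De Giorgi's structure theorem it suffices to consider the points of
$\partial^*\Omega$ which lie on a graph $\Sigma$ as above and at which the inner
normal is the upward one.

\textit{Step 1.} Let $a_Q=\ell_Q^{1-d}\Per(\Omega;2Q)$ for $Q\in\cW^\pm$. The cubes
$2Q$ have bounded overlap. So for each $A$,
\begin{equation}\label{eq:fubini}
\int_\Sigma\ \sum_{\dist(Q,z)<A\ell_Q}a_Q\ \cH^{d-1}(\mathrm dz)
\le C_A\Per(\Omega)<\infty .
\end{equation}
Hence $a_Q$ is summable at almost every $z$. Fix such a point $z\in\partial^*\Omega$
and a small cube $Q$ with $\dist(Q,z)<A\ell_Q$. Let $E=2Q\setminus\Omega$ if
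$Q\in\cW^+$, and $E=2Q\cap\Omega$ if $Q\in\cW^-$. The blow-up of $\Omega$ at $z$ is
a half-space, so $|E|\le|2Q|/2$. The relative isoperimetric inequality and the trace
inequality in $2Q$ give $\Per(E)\lesssim\Per(\Omega;2Q)$.

We now use the boxing argument. Each density point of $E$ is the center of a ball in
which $E$ has density exactly $1/2$. By Vitali's lemma and the relative
isoperimetric inequality, $E$ is covered up to a null set by balls of radii
$\rho_i\lesssim\ell_Q$ with $\sum\rho_i^{d-1}\lesssim a_Q\ell_Q^{d-1}$.

For $Q\in\cW^-$ this gives $\vartheta_Q\lesssim a_Q$ in case (b). So (i) and (iii)
follow from Propositions~\ref{prop:upper} and~\ref{prop:hopf}. For $Q\in\cW^+$ and
$s\le1/2$ it gives
\[
c_Q\lesssim\sum_i(\rho_i/\ell_Q)^{d-2s}\lesssim\sum_i(\rho_i/\ell_Q)^{d-1}
\lesssim a_Q .
\]
Thus \eqref{C} holds at $z$, and (ii) follows from Proposition~\ref{prop:hopf}.

\textit{Step 2.} Let $s>1/2$ and $\rho_j=\frac1{10}j^{-1/(d-2s)}$. For every $j\ge2$
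and every $m\in\{1,\dots,2^j-1\}^{d-1}$, remove from $(0,1)^d$ the closed ball with
center $2^{-j}(m,1)$ and radius $2^{-j}\rho_j$. The remaining set $\Omega$ is a
domain. Since $d-1>d-2s$, we have
$\cH^{d-1}(\partial\Omega)\lesssim1+\sum\rho_j^{d-1}<\infty$. At each point $z$ of
the open bottom face $\Omega$ has density $1/2$, so almost all of that face belongs
to $\partial^*\Omega$. For small $r$, the set $\Gamma^+_{1/2,r}$ contains a removed
ball of a generation $j$ with $2^{-j}\asymp r$. Since $\sum\rho_j^{d-2s}=\infty$,
condition \eqref{C} fails at $z$. By Step 1 and Proposition~\ref{prop:upper}, at
almost every point of the face $\partial_n^su=0$ for all $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The set $\Omega$ has finite perimeter. As in \eqref{eq:fubini}, the numbers
$\ell_Q^{1-d}\cH^{d-1}(\partial\Omega\cap2Q)$ are summable at almost every $z$.
They are bounded from below whenever $\overline Q$ meets $\partial\Omega$. Hence, at
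almost every $z\in\partial^*\Omega$, every cone around $n$ lies in $\Omega$ near $z$
and every cone around $-n$ lies in $\Omega^c$ near $z$. In particular \eqref{C}
holds, and $\dist(x,\Omega^c)^s/\pi_z(x)\to1$ non-tangentially. The claim follows
from Theorem~\ref{th:perimeter} and interior regularity.
\end{proof}

\end{document}
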